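\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\title{On the ubiquity of graphs and digraphs of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A (di)graph $H$ is \emph{ubiquitous} if a (di)graph with any prescribed finite number of disjoint copies of $H$ must have infinitely many.
We determine which connected oriented graphs of subexponential growth are ubiquitous, under a condition on blocks that holds for all trees, all $2$-connected graphs and all graphs with finitely many ends: they are exactly the finite graphs with finitely many out-rays, or finitely many in-rays, attached.
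We prove the corresponding result for undirected graphs that do not end in a chain of triangles, and for all locally finite trees with countably many ends, whatever their growth.
We do not know whether the chain of triangles is ubiquitous.
\end{abstract}

\maketitle

\section{Introduction}

A (di)graph $H$ is \emph{ubiquitous} if every (di)graph that has $n$ vertex-disjoint sub(di)graphs isomorphic to $H$, for each $n\in\N$, has infinitely many such sub(di)graphs.
Halin proved that the ray \cite{H65} and the double ray \cite{H70} are ubiquitous, and raised the question for other graphs \cite{H75}.
Lake \cite{L76}, Woodall \cite{W76} and Andreae \cite{A77} found non-ubiquitous graphs, and even the comb is one \cite{A02}.
Most later work concerns weaker containment relations.
For example, all trees are ubiquitous as topological minors \cite{B1}, and the grid is ubiquitous as a minor \cite{B2}; see also \cite{A02,A13}.
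For the subgraph relation the problem has remained open even for trees, as is pointed out in \cite{GKR22}.

Gut, Krill and Reich treated two families of digraphs.
A \emph{turn} of an oriented graph is a vertex whose in-degree or out-degree is at least $2$.

\begin{theorem}[\cite{GKR22,GKR23}]\label{thm:old}
The ubiquitous oriented rays are those with finitely many turns.
Among the oriented double rays that have a turn, the ubiquitous ones are those whose number of turns is finite and odd.
\end{theorem}

They left open the double ray without turns, for which Hamann and Heuer \cite{HH26} reduced the question to one-ended host digraphs.
All these results are instances of the following problem.

\begin{problem}\label{prob:main}
Which connected, locally finite (di)graphs are ubiquitous?
\end{problem}

We show that, below exponential growth, Halin's theorem on rays is essentially the only source of ubiquity.
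A connected graph has \emph{subexponential growth} if the balls $B_r$ around a vertex are finite and $\liminf_r|B_r|^{1/r}=1$.
Call a graph \emph{tame} if no ray uses edges of infinitely many infinite blocks.
For oriented graphs, both notions refer to the underlying undirected graph.
Trees, $2$-connected graphs and locally finite graphs with finitely many ends are tame.
Our main result is:

\begin{theorem}\label{thm:main}
A tame connected oriented graph of subexponential growth is ubiquitous if and only if it has finitely many turns and does not contain both an in-ray and an out-ray.
\end{theorem}

This contains Theorem~\ref{thm:old}, explains the parity condition in it, and covers the double ray without turns.

The \emph{chain of triangles} consists of a ray and, for each of its edges, a further vertex adjacent to both ends of that edge.
A graph $H$ \emph{ends in a chain of triangles} if some vertex $x$ together with a component of $H-x$ induces this graph.

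\begin{theorem}\label{thm:undirected}
Let $H$ be a tame connected undirected graph of subexponential growth that does not end in a chain of triangles.
Then $H$ is ubiquitous if and only if it has only finitely many vertices of degree at least $3$.
\end{theorem}

\begin{theorem}\label{thm:trees}
The characterisations in Theorems~\ref{thm:main} and~\ref{thm:undirected} hold for all locally finite oriented or undirected trees with countably many ends, regardless of their growth.
\end{theorem}

For instance, an infinite connected vertex-transitive graph of subexponential growth has at most two ends, so the double ray is the only ubiquitous one.

No exponential bound can replace subexponential growth.
Subdivide every edge of the rooted binary tree $\ell$ times, and orient it away from the root if desired.
The result has infinitely many turns and growth rate $2^{1/(\ell+1)}$, and it is ubiquitous because it contains infinitely many disjoint copies of itself.
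We do not know whether the other two restrictions, which are used only in Subsection~\ref{sub:one}, are necessary.

\begin{problem}
Is the chain of triangles ubiquitous? Can tameness be omitted from Theorems~\ref{thm:main} and~\ref{thm:undirected}?
\end{problem}

In Section~\ref{sec:prelim} we use the growth condition to define the mass of an end.
Section~\ref{sec:neg} contains the counterexamples.
Graphs with finitely many turns are treated in Subsection~\ref{sub:mixed}.
If there are infinitely many turns, then either all ends have mass $0$ (Subsection~\ref{sub:diffuse}) or there is a distinguished end that can be tracked through the construction (Subsections~\ref{sub:central}--\ref{sub:one}).
Section~\ref{sec:pos} gives the positive direction.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{D}.
A \emph{graph} may be undirected or oriented, and in an undirected graph a \emph{turn} is a vertex of degree at least $3$.
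Distances, blocks, rays and ends refer to the underlying undirected graph, whereas in-rays and out-rays are directed.
An \emph{embedding} is an injective map that preserves edges and their orientations.
Embeddings map turns to turns.
Throughout, $H$ is an infinite, connected, locally finite graph with a root $o$.
We write $|v|$ for the distance from $o$ to $v$, and $B_r:=\{v:|v|\le r\}$.
We often use the following fact, which holds because balls are finite.
\begin{equation}\label{eq:fix}
\parbox{0.85\textwidth}{An embedding of a connected, locally finite graph in itself that fixes a vertex is an automorphism.}
\end{equation}

\subsection{Ends and growth}

A \emph{branch} of $H$ is an infinite component of $H-S$ for a finite set $S$, and $C(S,\eta)$ is the one that contains the end $\eta$.
The \emph{degree} of $\eta$ is the supremum of the numbers of disjoint rays in $\eta$.
If it is a finite number $k$, then for every finite $S$ there is a $k$-set $Y\subseteq C(S,\eta)$ with $C(Y,\eta)\subseteq C(S,\eta)$ \cite{H65}.
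If $\varphi$ embeds a branch $C$ in $H$, then there is a constant $c$ with
\begin{equation}\label{eq:lip}
|\varphi(v)|\le |v|+c\quad\text{for all }v\in C,
\end{equation}
since the part of a shortest $o$--$v$ path after its last entry into $C$ starts in one of finitely many vertices.

\begin{lemma}\label{lem:growth}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $H$ have subexponential growth, and let $f$ be non-decreasing with $1\le f(t)\le|B_{t+1}|$ for large $t$. For all $c\in\N$ and $\varepsilon>0$ there are arbitrarily large $t$ with $f(t+c)\le(1+\varepsilon)f(t)$.
\item If $H$ has subexponential growth or is a tree with countably many ends, then no connected subgraph of $H$ contains two disjoint copies of itself.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, then $f$ would grow exponentially.
Suppose that $K\subseteq H$ is connected and contains two disjoint copies of itself.
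For some $c$, the ball of radius $r+c$ around a fixed vertex of $K$ is always at least twice as large as that of radius $r$.
So $H$ grows exponentially.
Moreover, iteration gives nested infinite connected subgraphs indexed by the finite binary words, disjoint for incomparable words.
In a tree, these yield uncountably many ends.
\end{proof}

\subsection{Amalgams}

As in \cite{GKR22,GKR23}, most of our counterexamples are built by identifying vertices in disjoint copies $H(i,m)$ of $H$, where $1\le i\le m$.
We call these copies \emph{sheets}, and $m$ the \emph{layer} of $H(i,m)$.
The copy of a vertex, set or end $x$ in a sheet $A$ is $x^A$.
An \emph{amalgam} arises from the disjoint union of all sheets by identifying finitely many disjoint pairs of vertices, the two vertices of a pair being in different layers.
The resulting vertices are \emph{glued}.
We shall construct amalgams $G_0,G_1,\dots$, where $G_0$ has no glued vertices and each arises from its predecessor by further identifications.
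Their \emph{limit}, in which all these identifications are made, contains $m$ disjoint copies of $H$ for every $m$.

An embedding $\psi$ of $H$ is \emph{rooted in} $F$ if $\psi(o)\in F$.
Amalgams are locally finite, so the embeddings rooted in a finite set form a compact space under pointwise convergence.

\begin{lemma}\label{lem:far}
For every amalgam $G$, finite $F\subseteq V(G)$ and $r\in\N$ there is a finite $X\subseteq V(G)$ with the following property.
If $G'$ arises from $G$ by any number of further identifications outside $X$, then every embedding $H\to G'$ rooted in $F$ agrees on $B_r$ with an embedding $H\to G$.
\end{lemma}

\begin{proof}
By K\H{o}nig's lemma there is an $r'\ge r$ such that every embedding $H[B_{r'}]\to G$ rooted in $F$ agrees on $B_r$ with an embedding of $H$.
Let $X$ consist of the vertices at distance at most $r'$ from $F$.
\end{proof}

Identifications are \emph{far} if they avoid a sufficiently large finite set.
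This set always includes the sets $X$ from all earlier applications of Lemma~\ref{lem:far}.

\subsection{Mass and central ends}

Let $H$ have subexponential growth and infinitely many turns, and let $\tau(t)$ be the number of turns in $B_t$.
We use the familiar construction of an invariant mean from F{\o}lner sets.
By Lemma~\ref{lem:growth} there are $t_n\to\infty$ with $\tau(t_n)\le(1+1/n)\tau(t_n-n)$.
The \emph{mass} $\mu(X)$ of $X\subseteq V(H)$ is the limit, along a fixed free ultrafilter, of the proportion of the turns in $B_{t_n}$ that lie in $X$.
It is finitely additive and vanishes on finite sets.
All but finitely many of the turns of $H$ in a branch $C$ are turns of $C$.
Hence \eqref{eq:lip} gives
\begin{equation}\label{eq:mass}
\mu(\varphi(C))\ge\mu(C)\quad\text{for every embedding $\varphi$ of a branch $C$ in $H$.}
\end{equation}
The mass of an end is $\mu(\eta):=\inf_S\mu(C(S,\eta))$.

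For arbitrary $H$, a \emph{germ} at an end $\eta$ is an embedding in $H$ of some branch containing $\eta$.
Write $\eta\to\eta'$ if some germ at $\eta$ maps $\eta$ to $\eta'$.
This relation is reflexive and transitive.
An end $\omega$ is \emph{central} if
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} every branch containing $\omega$ contains a turn,
\item\label{C2} the set $E:=\{\eta:\omega\to\eta\}$ is finite, and $\eta\to\omega$ for all $\eta\in E$, and
\item\label{C3} no two germs at $\omega$ with disjoint images map $\omega$ to the same end.
\end{enumerate}
By \ref{C2}, all ends in $E$ have the same degree.

\begin{lemma}\label{lem:central}
Let $H$ have infinitely many turns.
If $H$ has subexponential growth and an end of positive mass, or is a tree with countably many ends, then $H$ has a central end.
\end{lemma}

\begin{proof}
It suffices to find a non-empty finite set $M$ of ends that is closed under $\to$ and whose elements satisfy \ref{C1} and \ref{C3}.
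Any $\omega\in M$ for which $E$ is smallest is then central.

In the first case let $M$ consist of the ends of maximum mass.
The masses of all ends sum to at most $1$, so $M$ is non-empty and finite.
By \eqref{eq:mass} it is closed under $\to$, and a violation of \ref{C3} would give an end of twice the maximum mass.

In the second case the ends satisfying \ref{C1} form a non-empty countable compact space.
Let $M$ be its last non-empty Cantor--Bendixson derivative, which is finite.
In a tree, germs act injectively and continuously on ends, so $M$ is closed under $\to$.
Property \ref{C3} holds because all ends have degree $1$.
\end{proof}

\section{Negative results}\label{sec:neg}

In this section we prove the forward implications of our theorems.
They are covered by Theorems~\ref{thm:mixed}, \ref{thm:diffuse} and~\ref{thm:central}.

\subsection{Graphs with finitely many turns}\label{sub:mixed}

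If $H$ has finitely many turns, then it consists of a finite connected \emph{core} and finitely many disjoint rays, each meeting the core only in its root.
In the oriented case, each of these is an in-ray or an out-ray.
When both kinds occur we use a planar crossing obstruction, as is common for the two paths problem in digraphs \cite{T91}.
Our host is not planar, but its non-planar arcs are scheduled to be very rare.

\begin{theorem}\label{thm:mixed}
If $H$ is oriented, has finitely many turns and contains both an in-ray and an out-ray, then $H$ is non-ubiquitous.
\end{theorem}

\begin{proof}
Let $k$ be the number of rays attached to the core.
Put $N_0:=0$ and $N_m:=N_{m-1}+km$.
We call the non-zero integers \emph{lanes}.
Lane $x$ belongs to \emph{layer} $m$ if $N_{m-1}<|x|\le N_m$.

We first define words whose letters are lanes.
For $n\ge2$ let $W^n_{n+1}$ be empty.
For $j=n,\dots,2$ list the lanes of layer $j$ as $x_1,\dots,x_l$, with non-increasing absolute values.
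A \emph{$j$-round} is the word
\[
W^n_{j+1}\,x_1\,W^n_{j+1}\,x_2\cdots x_l\,W^n_{j+1},
\]
and the \emph{$j$-stretch} $W^n_j$ consists of $6N_n+2$ consecutive $j$-rounds.
Let $y_1y_2\dots$ be the infinite word $W_2^2W_2^3W_2^4\cdots$, whose part $W^n_2$ is \emph{epoch} $n$.
By construction:
\begin{enumerate}[label=(\alph*)]
\item\label{S1} Epoch $j$ begins with a $j$-stretch. From there on, the word consists of $j$-stretches, with at most one letter, from a layer below $j$, between consecutive ones.
\item\label{S2} Every $j$-round in epoch $n$ has $N_n,N_n-1,\dots,N_{j-1}+1$ as a subsequence, and also the negatives of these numbers in the same order.
\end{enumerate}

Now we build the host $D$.
For each $t\ge1$ it has a \emph{step} $t$, between \emph{level} $t-1$ and level $t$.
Let $y_t$ lie in epoch $n$ and layer $m$.
Step $t$ involves the lanes $x$ with $|x|\le N_n$, which have vertices $(x,t-1)$ and $(x,t)$ in these two levels.
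It also has a \emph{row}: a directed path through new vertices $[x,t]$ for $1\le|x|\le N_{m-1}$, in decreasing order of $x$.
The \emph{track} of lane $x$ runs from $(x,t-1)$ to $(x,t)$ if $x>0$, and from $(x,t)$ to $(x,t-1)$ if $x<0$.
It does so
\begin{itemize}
\item through the entire row if $x=y_t$,
\item through the single vertex $[x,t]$ if $|x|\le N_{m-1}$, and
\item along a single arc otherwise.
\end{itemize}
The positive tracks are out-rays, the negative tracks are in-rays, and the tracks of one layer are disjoint.
We complete $D$ by attaching $m$ disjoint cores to roots of tracks of layer $m$, for every $m$, so as to form $m$ disjoint copies of $H$.

Within the steps, the only arcs along which the lane increases are $[-N_{m-1},t]\,(y_t,t)$ for $y_t>0$ and $(y_t,t)\,[N_{m-1},t]$ for $y_t<0$.
We call them \emph{wraps}.

Suppose that $D$ contains infinitely many disjoint copies of $H$.
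Then it contains an infinite family $\cR$ of disjoint in-rays and out-rays with three of each kind; fix these six rays.
Each ray in $\cR$ meets every level above its root.
Choose $j\ge3$ such that the six roots lie below the level $t_0$ that immediately precedes the first level of epoch $j$.
Put $N:=N_{j-1}$, and let $\Sigma$ be induced by the vertices in the lanes $x$ with $|x|\le N$.
A level is \emph{clean} for a set of rays if they meet it only in $\Sigma$.
Level $t_0$ is clean for every set of rays.
A \emph{barrier} of a $j$-stretch is a directed path in $\Sigma$, within that stretch, between its first and its last level.

\begin{claim}\label{cl:barrier}
Let level $t$ be clean for the six rays, and let it be $t_0$ or lie inside a $j$-stretch.
Then one of the six rays contains a barrier of the next $j$-stretch.
\end{claim}

\begin{proof}[Proof of the claim]
Let $t'$ be the last level of the next $j$-stretch.
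Follow each of the three out-rays from its last vertex in level $t$, which has a positive lane.
Follow each of the three in-rays backwards from its first vertex in level $t$, which has a negative lane.
In each case, stop on reaching level $t'$ or just before leaving $\Sigma$.
If one of the six paths reaches level $t'$, we are done.
Otherwise the out-paths end in lane $-N$ and the in-paths in lane $N$.

By \ref{S1}, at most one step between $t$ and $t'$ has its letter in a layer below $j$.
Delete the two arcs of this step that join the row to the lane of that letter.
What remains of $\Sigma$ between $t$ and $t'$ is drawn without crossings in a rectangle, with vertical lanes and horizontal rows.
Some out-path and some in-path avoid both deleted arcs.
The former joins the right half of the bottom side to the left side, and the latter joins the left half of the bottom side to the right side.
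So they meet, a contradiction.
\end{proof}

\begin{claim}\label{cl:clean}
Let $\cR'\subseteq\cR$ be a finite set of rays whose roots lie below a given $j$-stretch, and one of which contains a barrier of it.
Then some level inside this stretch is clean for $\cR'$.
\end{claim}

\begin{proof}[Proof of the claim]
Let the stretch lie in epoch $n$.
Consider the subpath of a ray in $\cR'$ between two consecutive ones among its wraps in the stretch.
This subpath meets the first or the last level of the stretch.
Indeed, otherwise it stays inside the stretch and leads from a lane $\ge N$ to a lane $\le-N$ without using a wrap.
It then crosses $\Sigma$ and meets the barrier.
As the barrier has no wraps and the rays are disjoint, it contains the barrier, a contradiction.

The two levels offer $4N_n$ vertices to these subpaths, and $|\cR'|\le2N_n$.
So $\cR'$ uses at most $6N_n$ wraps in the stretch, and it uses none in some $j$-round other than the last.
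Let $t$ be the last level of this round.

Suppose that a ray in $\cR'$ contains $(x,t)$ with $x>N$, and trace it backwards from there.
As it uses no wraps, it descends through the steps of the round and its lane never decreases.
At the top of a step with letter $y>0$ its lane is not $y$, since there the only arc entering lane $y$ is a wrap.
By \ref{S2} we pass the letters $N+1,\dots,N_n$ in this order, so the lane successively exceeds each of them.
This is impossible.
For $x<-N$, trace the ray forwards and argue in the same way.
\end{proof}

Applying the claims alternately to the six rays, we find that they contain a barrier of every $j$-stretch.
Now apply Claim~\ref{cl:clean} to a late stretch and a finite set $\cR'$ of more than $2N$ rays that includes the six.
All these rays meet the resulting level in $\Sigma$, which has only $2N$ vertices there.
This is a contradiction.
\end{proof}

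\subsection{Graphs without an end of positive mass}\label{sub:diffuse}

In this case the root of $H$ can hardly move, and \eqref{eq:fix} forces every copy of $H$ to cover a whole branch of a sheet.

\begin{theorem}\label{thm:diffuse}
Let $H$ have subexponential growth and infinitely many turns.
If all its ends have mass $0$, then $H$ is non-ubiquitous.
\end{theorem}

\begin{proof}
By K\H{o}nig's lemma, the largest mass of a component of $H-B_r$ tends to $0$ as $r\to\infty$.
In particular, $H$ has infinitely many ends.

\begin{claim}\label{cl:anchor}
Let $G$ be an amalgam and $\cS$ a finite set of sheets that includes all sheets with a glued vertex.
There is a finite set $X$ with the following property.
If $G'$ is $G$, or arises from $G$ by one far identification between sheets in $\cS$, then every embedding $\psi\colon H\to G'$ rooted in a sheet of $\cS$ is rooted in $X$.
\end{claim}

\begin{proof}[Proof of the claim]
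Choose $s$ such that all components of $H-B_s$ have mass less than $1/3$ and $Z:=\bigcup_{A\in\cS}B_s^A$ contains all glued vertices of $G$.
Choose $t$ such that all components of $H-B_t$ have mass less than $1/(3|Z|)$.
Let $X$ consist of the vertices at distance at most $t$ from $Z$.

Suppose that $\psi(o)\notin X$.
Then $\psi^{-1}(Z)$ avoids $B_t$.
Together with $B_t$, the components of $H-B_t$ that avoid $\psi^{-1}(Z)$ form a connected graph $H'$ of mass greater than $2/3$.
It is mapped into a component of $G'-Z$, that is, into one component of a sheet minus $B_s$, or into two of these glued at a vertex.
Delete $B_t$ and the preimage of that vertex from $H'$, and apply \eqref{eq:mass} to the remaining branches.
This gives $\mu(H')<2/3$, a contradiction.
\end{proof}

Applied to a single sheet of $G_0$, the claim gives an $r_0$ such that every embedding $\varphi\colon H\to H$ is rooted in $B_{r_0}$.
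So some power of $\varphi$ fixes $o$, and $\varphi$ is an automorphism by \eqref{eq:fix}.
Say that an embedding is \emph{based at} the sheet $A$ if it is rooted in $B_{r_0}^A$.

Fix an end $\eta$ that is a limit of other ends, and enumerate the pairs of sheets from different layers.
We construct amalgams $G_n$ and branches $C_n=C(B_{s_n},\eta)$, where $r_0=s_0<s_1<\dots$, such that:
\begin{enumerate}[label=(\roman*)]
\item no copy of $C_n$ or of $B_{r_0}$ in a sheet contains a glued vertex of $G_n$;
\item every embedding $H\to G_n$ is based at some sheet $A'$, and its image contains $C_n^{A'}$ with all incident edges.
\end{enumerate}
This holds for $G_0$.
Given $G_n$, let $A,B$ be the $n$-th pair of sheets.
Choose $s_{n+1}$ so that $C_n$ contains an infinite component $U\neq C_{n+1}$ of $H-B_{s_{n+1}}$.
Form $G_{n+1}$ by identifying $x^A$ with $x^B$ for a far vertex $x\in U$.
Then (i) holds.

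Let $\psi\colon H\to G_{n+1}$ be an embedding.
If it is rooted in a sheet without glued vertices, then (ii) is clear.
Otherwise, by Claim~\ref{cl:anchor} and Lemma~\ref{lem:far}, it agrees on a large ball with an embedding $\psi_0\colon H\to G_n$, based at $A'$ say.
By (ii) and compactness, we can choose this ball in advance so that its image contains $(C_n\cap B_{s_{n+1}+1})^{A'}$.

Let $V$ be $C_{n+1}^{A'}$ or $U^{A'}$.
By (ii), $\psi_0$ maps $V_0:=\psi_0^{-1}(V)$ isomorphically onto $V$.
The two embeddings agree on the preimages of all edges leaving $V$.
So the connected graph $\psi(V_0)$ meets $V$ and avoids the neighbours of $V$ in $G_n$.
Unless it contains a glued vertex of $V$, it therefore lies in $V$, and then it equals $V$ by \eqref{eq:fix}.
For $V=C_{n+1}^{A'}$ this proves (ii).
For $V=U^{A'}$ it shows that every embedding based at $A$ or $B$ uses the new glued vertex.
By compactness, they all do so within one fixed ball of $H$.

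We make all later identifications far enough to preserve this, and so that Lemma~\ref{lem:far} eventually applies to every possible root.
In the limit, every embedding of $H$ is based at some sheet, and any two that are based in different layers meet.
Each layer offers only finitely many roots, so there is no infinite family of disjoint copies of $H$.
\end{proof}

\subsection{Graphs with a central end}\label{sub:central}

The rest of this section is devoted to the following result.

\begin{theorem}\label{thm:central}
Let $H$ be tame, and let it have subexponential growth or be a tree with countably many ends.
If $H$ is undirected, assume that it does not end in a chain of triangles.
If $H$ has a central end, then $H$ is non-ubiquitous.
\end{theorem}

Fix a central end $\omega$, and let $E$ be as in \ref{C2}.
A \emph{port} is an end $\eta^A$, where $\eta\in E$ and $A$ is a sheet.
An embedding $\psi$ of $H$ in an amalgam maps some branch containing $\omega$ into a single sheet.
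So it maps $\omega$ to a port, the \emph{port of $\psi$}.
By \ref{C3}, two embeddings with the same port meet.

Fix an amalgam $G$ and a finite set $F\subseteq V(G)$.
Let $\cS$ be a finite set of sheets that includes all those with a glued vertex or a vertex of $F$.
Choose $s$ so that $B_s$ separates any two ends in $E$ and $Z:=\bigcup_{A\in\cS}B_s^A$ contains $F$ and all glued vertices.
For a port $p$ in a sheet of $\cS$, let $D_p$ be the component of $G-Z$ containing it.

\begin{lemma}\label{lem:determined}
There is an $r$ such that the port of an embedding $\psi\colon H\to G$ rooted in $F$ is determined by the restriction of $\psi$ to $B_r$.
\end{lemma}

\begin{proof}
Suppose first that $\omega$ has infinite degree.
Put $m:=|Z|$, and let $W$ be the set of first vertices of $2m+1$ disjoint rays in $\omega$.
At least $m+1$ of their images avoid $Z$.
So the port of $\psi$ is the unique port $p$ for which $D_p$ contains at least $m+1$ vertices of $\psi(W)$.

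Suppose now that $\omega$ has finite degree $k$, and fix $k$ disjoint rays in $\omega$.
If $k=1$, take a geodesic ray $R$ starting at $o$.
A \emph{gate} of $p$ is a $k$-set $Y_p\subseteq D_p$ such that the component $U_p$ of $G-Y_p$ containing $p$ lies in $D_p$, and such that no embedding rooted in $F$ maps the first vertex of one of the $k$ rays into $Y_p\cup U_p$.
There are gates arbitrarily far from $F$; fix one for each port.
If $\psi$ has port $p$, then the images of the $k$ rays enter $U_p$ through the $k$ vertices of $Y_p$.
Conversely, if they do this, then they cannot leave $U_p$ again, and the port is $p$.
The entry is visible on a finite ball, and by compactness one ball suffices for all $\psi$.
\end{proof}

If $G'$ arises from $G$ by far identifications, then every embedding $\psi\colon H\to G'$ rooted in $F$ agrees on $B_r$ with an embedding in $G$.
We call the port of the latter the \emph{old port} of $\psi$.

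\begin{lemma}\label{lem:glue}
Let $p$ and $q$ be ports, with $p$ in a lower layer than $q$.
There are finitely many identifications between their sheets, as far as we wish, such that the following hold for the embeddings of $H$ in the new amalgam $G'$ that are rooted in $F$.
\begin{enumerate}[label=(\roman*)]
\item Every embedding with port $p$ meets every embedding with port $q$.
\item The port of each embedding is its old port, except that it may change from $q$ to $p$.
\end{enumerate}
\end{lemma}

We prove this lemma in the next two subsections, where we assume that $\cS$ contains the sheets of $p$ and $q$.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Let $(p_n,q_n)_{n\in\N}$ list each pair of ports as in Lemma~\ref{lem:glue} infinitely often.
Let $F_0\subseteq F_1\subseteq\dots$ be finite sets that exhaust the vertices of all sheets.
Obtain $G_{n+1}$ by applying Lemma~\ref{lem:glue} to $G_n$, $F_n$, $p_n$ and $q_n$.
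Before doing so, use Lemma~\ref{lem:determined} and compactness to choose $r_n>r_{n-1}$ such that, for embeddings in $G_n$ rooted in $F_n$:
\begin{itemize}
\item the port is determined by the restriction to $B_{r_n}$;
\item the images of $B_{r_n}$ under two embeddings meet if these have the same port, or if they are rooted in $F_{n-1}$ and have ports $p_{n-1}$ and $q_{n-1}$.
\end{itemize}
Make this and all later identifications far enough for Lemma~\ref{lem:far} to apply to $G_n$, $F_n$ and $r_n$.

Let $\psi$ embed $H$ in the limit.
For large $n$ it agrees on $B_{r_n}$ with an embedding $\psi_n$ in $G_n$.
By (ii), the port of $\psi_{n+1}$ is that of $\psi_n$ or lies in a lower layer.
So these ports are eventually constant.
By the choice of the $r_n$, two disjoint copies of $H$ in the limit have distinct eventual ports in the same layer.
A layer has only finitely many ports, so every family of disjoint copies is finite.
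\end{proof}

\subsection{Central ends of degree at least two}\label{sub:two}

If the degree is finite, a single identification suffices.

\begin{proof}[Proof of Lemma~\ref{lem:glue} if $\omega$ has finite degree $k\ge2$]
Choose far gates $Y'_p\subseteq U_p$ and $Y'_q\subseteq U_q$, and identify a vertex of $Y_p'$ with a vertex of $Y'_q$.
If $\psi$ has old port $p_0$, then the images of the $k$ rays enter $U_{p_0}$ through $Y_{p_0}$.
At most one of them can leave, through the new glued vertex.
So the port of $\psi$ is $p_0$.
An embedding with port $p$ or $q$ covers $Y'_p$ or $Y'_q$, respectively, and hence contains the new glued vertex.
\end{proof}

If the degree is infinite, copies of $H$ may be able to avoid any sparse set.
We find two separators that the copies must almost fill, and identify about half of their vertices.
This is enough to make the copies meet, but not enough to let $\omega$ pass through.

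\begin{proof}[Proof of Lemma~\ref{lem:glue} if $\omega$ has infinite degree]
Here $H$ is not a tree, so it has subexponential growth.
Let $m$ and $W$ be as in the proof of Lemma~\ref{lem:determined}.
For $\eta\in E$ let $W_\eta$ be the set of first vertices of $2m+1$ disjoint rays in $\eta$, where $W_\omega=W$.
A \emph{$t$-cut} for $\eta$ is a pair $(S,Y)$ of finite vertex sets such that
\[
|S|\le m,\qquad Y\cap B_t=\emptyset,\qquad |W_\eta\cap C(S\cup Y,\eta)|\le m .
\]
Let $\rho_\eta(t)$ be the least size of $Y$ in a $t$-cut.
This function is non-decreasing, and at most $|B_{t+1}|$ for large $t$.

\begin{claim}\label{cl:cut}
For every finite $X\subseteq V(H)$ and all large $t$, every $t$-cut $(S,Y)$ for $\eta$ satisfies $X\cap C(S\cup Y,\eta)=\emptyset$.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $u_0<\dots<u_{m+1}$ with $X\cup W_\eta\subseteq B_{u_0}$ such that, for every $S'\subseteq B_{u_i}$, the vertices of $B_{u_i}\cap C(S',\eta)$ lie in one component of $H[B_{u_{i+1}}]-S'$.
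Let $t\ge u_{m+1}$.
The set $S$ avoids $B_{u_{i+1}}\setminus B_{u_i}$ for some $i$.
Taking $S'=S\cap B_{u_i}$, we see that $B_{u_0}\cap C(S,\eta)$ lies in one component $K$ of $H[B_t]-S$.
In particular, $K$ contains at least $m+1$ vertices of $W_\eta$, so it does not lie in $C(S\cup Y,\eta)$.
As $K$ is connected and avoids $S\cup Y$, it is disjoint from $C(S\cup Y,\eta)$.
Since $C(S\cup Y,\eta)\subseteq C(S,\eta)$, the claim follows.
\end{proof}

Taking for $X$ the first vertices of many disjoint rays in $\omega$ shows that $\rho_\omega(t)\to\infty$.

\begin{claim}\label{cl:compare}
There is a $c\ge s$ with $\rho_\eta(t)\le\rho_\omega(t+c)$ for all $\eta\in E$ and all large $t$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\chi\colon C\to H$ be a germ that maps $\eta$ to $\omega$, and let $c$ satisfy \eqref{eq:lip}.
Let $(S,Y)$ be a $(t+c)$-cut for $\omega$.
By Claim~\ref{cl:cut}, for large $t$ the branch $C(S\cup Y,\omega)$ avoids $\chi(W_\eta\cap C)$ and the images of all vertices of $C$ that have a neighbour outside $C$.
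Hence $(\chi^{-1}(S),\chi^{-1}(Y))$ is a $t$-cut for $\eta$.
\end{proof}

By Lemma~\ref{lem:growth} there is a large $t$ such that $\rho:=\rho_\omega(t)\ge10$ and $\rho_\omega(t+2c)\le1.1\rho$.
Let $p=\eta^A$ and $q=\zeta^B$.
By Claim~\ref{cl:compare} there are $(t+c)$-cuts $(S_\eta,Y_\eta)$ for $\eta$ and $(S_\zeta,Y_\zeta)$ for $\zeta$ with $|Y_\eta|=|Y_\zeta|=\lfloor1.1\rho\rfloor$; add vertices if necessary.
Identify $\lfloor\rho/2\rfloor$ vertices of $Y_\eta^A$ with as many vertices of $Y_\zeta^B$, and let $J$ be the set of new glued vertices.
Let $\psi\colon H\to G'$ be rooted in $F$.
The sets $Y_\eta^A$ and $Y_\zeta^B$ have distance greater than $t$ from $F$, so their preimages avoid $B_t$.

If $p_0$ is the old port of $\psi$, then at least $m+1$ vertices of $\psi(W)$ lie in $D_{p_0}$.
If the port of $\psi$ were not $p_0$, then $Z\cup J$ would separate it from these vertices.
So $(\psi^{-1}(Z),\psi^{-1}(J))$ would be a $t$-cut for $\omega$, although $|J|<\rho$.
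This proves (ii).

Now let $\psi$ have port $p$.
By Claim~\ref{cl:cut}, as $t$ is large, $C(S_\eta\cup Y_\eta,\eta)^A$ contains no glued vertex and no vertex of $\psi(W)$.
Hence $(\psi^{-1}(S_\eta^A),\psi^{-1}(Y_\eta^A))$ is a $t$-cut for $\omega$.
So $\psi$ uses at least $\rho$ vertices of $Y_\eta^A$, and misses at most $0.1\rho$ vertices of $J$.
The same holds for embeddings with port $q$.
Since $|J|>0.2\rho$, this proves (i).
\end{proof}

\subsection{Central ends of degree one}\label{sub:one}

Let $\omega$ have degree $1$.
A \emph{spine vertex} of $\eta\in E$ is a vertex other than $o$ that separates $o$ from $\eta$.
There are infinitely many, and they are ordered by their distance from $o$.
The blocks that contain two consecutive ones are the \emph{spine blocks}.
Let $c_1,c_2,\dots$ be the spine vertices of $\omega$; the geodesic ray $R$ passes through them all.
The gate of a port $p$ is now a single spine vertex $z_p$.

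For a spine vertex $x$ of $\eta$, let $T(x)$ be induced by $x$ and $C(\{x\},\eta)$.
A \emph{shift} $T(x)\to T(y)$ is an embedding that maps $x$ to $y$ and the end belonging to $x$ to the end belonging to $y$.
Under any embedding of a connected graph, a vertex that separates the images of two vertices or ends is the image of a vertex that separates them.
In particular, for every spine vertex $y'$ beyond $y$, a shift $T(x)\to T(y)$ restricts to a shift $T(x')\to T(y')$ for some $x'$ beyond $x$.

\begin{proof}[Proof of Lemma~\ref{lem:glue} if there is no shift $T(c_j)\to T(c_i)$ with $j>i$]
Let $y$ be a spine vertex of some $\eta\in E$.
As $\eta\to\omega$, there is a shift $T(y')\to T(c_i)$ for some $y'$ beyond $y$ and some $i$.
Restricting and composing, we see that every shift $T(c_j)\to T(y)$ has $j\le i$.
So only finitely many $T(c_j)$ have a shift to $T(y)$.

Choose a far spine vertex $y$ of $q$ in $U_q$.
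For each port $p'\ne p$ in a sheet of $\cS$, choose a spine vertex $z'_{p'}\in U_{p'}$, which lies beyond $y$ if $p'=q$.
Let $\ell$ bound $|c_j|$ for all shifts from some $T(c_j)$ to some $T(z'_{p'})$.
Choose a far spine vertex $x$ of $p$ in $U_p$, at distance greater than $\ell$ from $z_p$, and identify $x$ with $y$.

Every embedding rooted in $F$ with port $p$ or $q$ contains the new glued vertex, which proves (i).
Let $\psi$ have old port $p_0$ and port $p'\neq p_0$.
The ray $\psi(R)$ enters $U_{p_0}$ through $z_{p_0}$ and must leave it through the new glued vertex, so $p_0\in\{p,q\}$.
Suppose that $p'\ne p$.
Then $\psi$ restricts to a shift $T(c_j)\to T(z'_{p'})$.
So $\psi(R)$ reaches $z'_{p'}$ within $\ell$ steps, and stays in $T(z'_{p'})$ afterwards.
Before that, it runs through $U_p$ from $z_p$ to $x$ if $p_0=p$, and from $x$ to $z_p$ if $p_0=q$.
Both take more than $\ell$ steps.
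This contradiction proves (ii).
\end{proof}

From now on let $\varphi\colon T(c_j)\to T(c_i)$ be a shift with $j>i$.
We show that $H$ looks periodic near $\omega$.
Put $a_0:=c_i$ and $a_{n+1}:=\varphi^{-1}(a_n)$.
This is an increasing sequence of spine vertices.
As $H$ is tame, all spine blocks beyond some $a_{n_0}$ are finite.
For $n\ge n_0$, a power of $\varphi$ maps the spine blocks between $a_n$ and $a_{n+1}$ into those between $a_{n_0}$ and $a_{n_0+1}$.
So their total size is bounded.

For fixed $r$ and large $n$, the map $\varphi$ embeds the $r$-ball around $a_{n+1}$ in the $r$-ball around $a_n$.
The numbers of vertices and edges stabilise, so eventually these embeddings are isomorphisms.
Hence $H$, viewed from $a_n$, converges to a connected, locally finite graph $L$ with a vertex $a$ and an automorphism $\sigma$, where $\sigma^k a$ corresponds to $a_{n+k}$.

The spine vertices and spine blocks of $H$ become those of $L$.
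They form a two-way infinite chain of finite blocks, leading to two \emph{spine ends} of degree $1$.
A \emph{half} at a spine vertex $z$ of $L$ consists of $z$ and a component of $L-z$ that contains a spine end.
A \emph{side branch} is a component of the graph obtained by deleting all spine blocks.
By \ref{C1}, infinitely many spine blocks of $\omega$ contain a turn, since a vertex at which a side branch attaches is a turn.
So $L$ has a turn.

Let $P$ be the component of $L-\{a,\sigma^2a\}$ containing $\sigma a$.
Its translates under powers of $\sigma$ cover $L$, and those under even powers are disjoint.
By $\varphi$ and K\H{o}nig's lemma, $P$ embeds in $H$.
So Lemma~\ref{lem:growth} shows that
\begin{equation}\label{eq:P}
\text{$P$ does not contain two disjoint copies of itself.}
\end{equation}

\begin{lemma}\label{lem:onto}
Every embedding of a half in $L$ maps its spine end to a spine end.
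Every embedding $\theta\colon L\to L$ is an automorphism.
\end{lemma}

\begin{proof}
If the first assertion failed, then a smaller half would be mapped into a translate of $P$, contrary to \eqref{eq:P}.
So $\theta$ permutes the two spine ends.
Replacing it by $\theta^2$, we may assume that it fixes both.
Enumerate the spine vertices in order as $(z_i)_{i\in\Z}$, with $z_0=a$ and $z_\pi=\sigma a$.
Then $\theta^{-1}(z_i)=z_{f(i)}$ for a strictly increasing function $f$.

Suppose that $f$ skips a value.
Every interval of length at least $\pi$ is then stretched by the corresponding function of $\sigma^k\theta$, for a suitable $k$.
Composing such maps gives embeddings that send arbitrarily many consecutive spine vertices between $a$ and $\sigma a$.
This contradicts \eqref{eq:P}.
So $f(i)=i+b$ for some $b$, and $\theta^\pi\sigma^b$ fixes $a$.
Now apply \eqref{eq:fix}.
\end{proof}

\begin{lemma}\label{lem:plug}
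One can identify one or two vertices of a copy $L'$ of $L$ with vertices of another copy $L''$ so that the resulting graph $L^*$ has the following property.
Every embedding $L\to L^*$ uses the first glued vertex $v$ and maps both spine ends into the same copy.
\end{lemma}

\begin{proof}
We first try to identify just one vertex $x$ of $L'$ with one vertex $y$ of $L''$.
By Lemma~\ref{lem:onto}, every embedding $L\to L^*$ then uses $v$.
If it maps the spine ends into different copies, we call it a \emph{crossing}.
In a crossing, $v$ is the image of a spine vertex $z$, and the two halves at $z$ are mapped into different copies.
We look for $x$ and $y$ that admit no crossing.

Suppose that $P$ is infinite, and take $x=y\in P$ far from $a$ and $\sigma^2a$.
A half at $z$ contains four disjoint translates of $P$ at bounded distance from $z$.
In a crossing, their images all meet $P$, and at most two of them contain $a$ or $\sigma^2a$.
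The other two lie in $P$, contrary to \eqref{eq:P}.

So let $P$ be finite.
Then $L$ has only two ends, and its automorphism group $\Gamma$ permutes the spine vertices.
Let $\theta$ embed a half at $z$ in $L$.
Compose $\theta$ with powers of $\sigma$ on both sides and pass to a limit.
By Lemma~\ref{lem:onto}, we obtain a $\gamma\in\Gamma$ that agrees with $\theta$ on the neighbourhood of some spine vertex $z'\ne z$ of the half.

\begin{claim}\label{cl:half}
If $\theta(z)$ is a spine vertex, then $\theta(z)=\gamma(z)$.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $\gamma$ is the identity.
Then $\theta(z)$ and $z$ lie on the same side of $z'$.
Every spine vertex between $\theta(z)$ and $z'$ is the image of one between $z$ and $z'$.
So $\theta(z)$ is no further from $z'$ than $z$ is.
On the other hand, $\theta$ embeds the union of the spine blocks between $z$ and $z'$ in the union of those between $\theta(z)$ and $z'$.
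So it is no closer either.
\end{proof}

By the claim, spine vertices $x$ and $y$ from different $\Gamma$-orbits admit no crossing.
So we may assume that $\Gamma$ is transitive on the spine vertices.
From now on we take $x=y$.

Suppose that $L$ has a side branch.
Take $x$ in a largest one, $Q$, and let $Q$ attach at the vertex $w$.
In a crossing, both copies of $w$ are images of spine vertices other than $z$.
By transitivity, some side branch of size $|Q|$ attaches at $z$ or at a non-spine vertex of a spine block containing $z$.
It is joined to $z$ by a path that avoids all other spine vertices.
So its image lies in one of the two copies of $Q-x$, which is impossible.

We may therefore assume that $L$ is a chain of blocks.
They are not all single edges, since a vertex-transitive double ray has no turn.
Call the non-spine vertices \emph{inner}, and assume that every inner vertex admits a crossing.

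\begin{claim}\label{cl:block}
All blocks are isomorphic.
Let $\beta$ be a block with spine vertices $w,w'$, and let $x\in\beta$ be inner.
Then a crossing at $x$ maps both blocks at $z$ onto copies of $\beta$, and maps their other spine vertices to copies of $w$ or $w'$.
\end{claim}

\begin{proof}[Proof of the claim]
First let $\beta$ have the maximum number of edges.
Both blocks at $z$ are mapped into copies of $\beta$.
Suppose that one of them has fewer edges.
By transitivity, large and small blocks then alternate.
The block following the small one is mapped onto a large block that meets $\beta$ but avoids $x$, which is impossible.
So both blocks at $z$ are mapped onto copies of $\beta$, and the halves can continue only through $w$ or $w'$.
By transitivity all blocks are isomorphic, so the argument applies to every block.
\end{proof}

Choose $\beta$ with the distance $d$ between $w$ and $w'$ as large as possible.
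By Claim~\ref{cl:block} and transitivity, every inner vertex of $\beta$ has distance $d$ from $w$ or from $w'$.
For $d\ge2$ this fails on a shortest $w$--$w'$ path, so $d=1$.
Thus the spine vertices induce a double ray, and every vertex of $\beta$ is adjacent to $w$ or $w'$.
Moreover, $w$ and $w'$ lie in the $\Gamma$-orbit of $z$.
So Claim~\ref{cl:block} shows that $\beta$ has automorphisms taking $w$ and $w'$ to any inner vertex, that is, $\beta$ is vertex-transitive.

Suppose that $L$ is oriented.
By transitivity the double ray of spine vertices is directed, say from $w$ to $w'$, so $\Gamma$ fixes both ends.
Comparing each half in a crossing at $x$ with its automorphism $\gamma$, we see that the backward half leaves $\beta$ through $w$.
Hence $wx$ is an arc, for every inner $x\in\beta$.
So $w$ has in-degree $0$ in $\beta$, contrary to vertex-transitivity.

Thus $L$ is undirected.
The block $\beta$ is not a triangle, as otherwise $H$ would end in a chain of triangles.
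If $\beta$ has degree $2$, then it is a $4$-cycle.
Otherwise it is $3$-connected, because a finite connected vertex-transitive graph of degree $k$ has connectivity at least $2(k+1)/3$ \cite[Theorem~3.4.2]{GR}.
In both cases $\beta$ has two adjacent inner vertices.
We now form $L^*$ by identifying each of these two vertices in $L'$ with its copy in $L''$.

Every copy of $\beta$ in $L^*$ lies in $L'$ or in $L''$.
This follows from $3$-connectedness or, for the $4$-cycle, because the two glued vertices have no common neighbour.
So an embedding $L\to L^*$ maps every block onto a block of $L'$ or of $L''$.
If two consecutive blocks went to different copies, then their images would be the two copies of $\beta$, which share two vertices.
Hence the embedding goes into a single copy, and it is onto that copy by Lemma~\ref{lem:onto}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue} in the remaining case]
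Let $\eta\in E$, and let $\chi$ and $\chi'$ be germs that map $\omega$ to $\eta$ and $\eta$ to $\omega$, respectively.
For large $n$ the vertex $\chi'\chi(a_n)$ lies in a spine block of $\omega$.
So it is at bounded distance from some $a_{n'}$, where $n'\to\infty$.
Every limit of the map $\chi'\chi$, viewed from the vertices $a_n$, is therefore an embedding $L\to L$, and hence an automorphism.
Thus, for every $r$ and all large $n$, the map $\chi'\chi$ is an isomorphism between the $r$-balls around $a_n$ and around its image, and this image is a spine vertex.
The same then holds for $\chi$.
So $H$ also converges to $L$ along the spine vertices $\chi(a_n)$ of $\eta$.

This lets us make the identifications of Lemma~\ref{lem:plug} between the sheets of $p$ and $q$, around the images of $a_n$.
We show that, for large $n$, every embedding rooted in $F$ with old port $p$ keeps its port and uses the glued vertex $v$.
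The same then holds for $q$ by symmetry, and all other ports are clearly kept.
This will prove (i) and (ii).

Choose $k$ so that the identifications lie between $\sigma^{-k}a$ and $\sigma^ka$ in both copies of $L$.
Let $u$ and $u'$ be the corresponding spine vertices in the sheet of $p$.
Suppose that there is a counterexample $\psi_n$ for infinitely many $n$.
The ray $\psi_n(R)$ runs inside $U_p$ from the gate to $u$, and the number of steps it needs tends to infinity.
Viewed from $u$, a subsequence of the $\psi_n$ therefore converges to an embedding $L\to L^*$.
By Lemma~\ref{lem:onto}, this embedding maps the backward spine end to that of $L'$.
By Lemma~\ref{lem:plug}, it uses $v$ and maps the forward spine end into $L'$ as well, hence to the forward spine end of $L'$.

So for some large $n$ the counterexample $\psi_n$ uses $v$, and $\psi_n(R)$ passes through $u'$ into $T(u')$.
It cannot leave $T(u')$ again, so $\psi_n$ has port $p$.
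This is a contradiction.
\end{proof}

\section{Positive results}\label{sec:pos}

The positive direction follows the proof of Halin's theorem in \cite[Theorem~8.2.5]{D}, as adapted to digraphs in \cite{GKR22,GKR23}.
We need the following lemma.
It also applies to undirected graphs, by replacing each edge with two opposite arcs.

\begin{lemma}[{\cite[Lemma~3.3]{GKR22}}]\label{lem:fork}
Let a digraph $D$ contain arbitrarily many disjoint copies of a digraph $H$, and let $K\subseteq H$ be finite.
Then there is a set of copies of $H$ in $D$ that contains arbitrarily many disjoint members, and in which the copy of $K$ in each member is disjoint from all other members.
\end{lemma}

\begin{theorem}\label{thm:pos}
Let $H$ have finitely many turns.
If $H$ is undirected, or does not contain both an in-ray and an out-ray, then $H$ is ubiquitous.
\end{theorem}

\begin{proof}
Let $K$ be the core of $H$, with $k$ rays attached.
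In the oriented case we may assume that they are out-rays, by reversing all arcs, and all paths below are directed.
Given a host with arbitrarily many disjoint copies of $H$, apply Lemma~\ref{lem:fork}.

We choose members $M_1,M_2,\dots$ one at a time.
After $n$ steps we have $l=kn$ disjoint rays $R_1,\dots,R_l$ that start at the roots of the rays of $M_1,\dots,M_n$ and lie in the union of the rays of all members.
An initial segment $R_ix_i$ of each is fixed for good.

For the next step, take a set $\cM$ of more than $2l^2$ disjoint members that avoid the fixed segments.
As long as some $R_i$ not yet set aside meets at most $l$ members of $\cM$, set it aside and delete these members from $\cM$.
Let $I$ index the other rays.
For $i\in I$, let $S_i$ be the segment of $R_i$ from $x_i$ to its first vertex in the $l$-th member of $\cM$ that it meets.
Some member of $\cM$ avoids all the $S_i$; let this be $M_{n+1}$.

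Consider the rays of members of $\cM$ that meet some $S_i$, and cut each of them off at a vertex beyond all its vertices on these segments.
A set of fewer than $|I|$ vertices misses some $S_i$, and also one of the at least $l$ disjoint rays that meet $S_i$.
By Menger's theorem, the union of the segments and the shortened rays contains $|I|$ disjoint paths from the vertices $x_i$ with $i\in I$ to the cut-off vertices.
Reroute the rays $R_i$ with $i\in I$ along these paths and the tails that follow them.
Add the $k$ rays of $M_{n+1}$, and lengthen all fixed segments.

In the limit we obtain disjoint rays from all the roots.
By Lemma~\ref{lem:fork}, they meet the cores of the $M_n$ only in their own roots.
Together with these cores, they form infinitely many disjoint copies of $H$.
\end{proof}

\section{Conclusion}

It remains to combine the results of the previous sections.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:undirected} and~\ref{thm:trees}]
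Finite graphs are ubiquitous, so let $H$ be infinite.
If $H$ has finitely many turns, then Theorems~\ref{thm:pos} and~\ref{thm:mixed} give the stated characterisation.
Let $H$ have infinitely many turns.
If $H$ has subexponential growth and all its ends have mass $0$, then it is non-ubiquitous by Theorem~\ref{thm:diffuse}.
In all other cases $H$ has a central end by Lemma~\ref{lem:central}, and is non-ubiquitous by Theorem~\ref{thm:central}.
\end{proof}

\end{document}
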